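# ORTHOGONAL HYPERFINITE SUBFACTORS FOR INCLUSIONS OF INFINITE INDEX

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We prove that a von Neumann subalgebra $N$ of a $\mathrm{II}_1$ factor $M$ is orthogonal to a hyperfinite $\mathrm{II}_1$ subfactor $R$ exactly when it has uniform infinite index. This settles a problem left open by D. Bisch and J. Cáceres. For separable $M$, we can choose $R$ irreducible and such that $L^2(M)$ is a free $N$–$R$ bimodule on a sequence of unitaries.

## 1. Introduction

Two subalgebras $A$ and $N$ of an algebra with a tracial state $\tau$ are *orthogonal* when $\tau(ab)=\tau(a)\tau(b)$ for all $a\in A$ and $b\in N$ [P2]. In $M_n(\mathbb C)$, the circulant matrices are orthogonal to the diagonal ones. In the algebra of a group, two subgroups with trivial intersection generate orthogonal subalgebras. In both cases an algebraic identity is responsible.

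A general inclusion $N\subset M$ in a $\mathrm{II}_1$ factor comes with no such identities. Averaging arguments produce subalgebras that are nearly orthogonal to $N$, and the difficulty is to remove the error. We determine when this can be done. Throughout, subalgebras are unital and $E$ is the trace-preserving conditional expectation onto $N$.

**Theorem A.** *For a von Neumann subalgebra $N$ of a $\mathrm{II}_1$ factor $M$, the following are equivalent.*

1. *$N$ has uniform infinite index in $M$.*
2. *Some diffuse von Neumann subalgebra of $M$ is orthogonal to $N$.*
3. *Some hyperfinite $\mathrm{II}_1$ subfactor $R$ of $M$ is orthogonal to $N$.*

*If these hold and $M$ has separable predual, then $R$ can be chosen so that $R'\cap M=\mathbb C1$ and there are unitaries $u_0=1,u_1,u_2,\dots$ in $M$ with*

$$E(u_ixu_j^*)=\delta_{ij}\,\tau(x)1\quad(x\in R),\qquad L^2(M)=\bigoplus_{i\ge0}\overline{\operatorname{span}}\;Nu_iR .$$

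Let $e$ be the Jones projection and $\operatorname{Tr}$ the canonical trace on the basic construction $\langle M,e\rangle$. *Uniform infinite index* means that every nonzero projection in $M'\cap\langle M,e\rangle$ has infinite trace. This is Popa's condition $M\not\prec_MN$. For a subfactor, it says that $[fMf:Nf]=\infty$ for every nonzero projection $f\in N'\cap M$. It holds for irreducible subfactors of infinite index and for abelian subalgebras.

In the last assertion of the theorem, the map $a\otimes x\mapsto au_ix$ identifies the $i$-th summand isometrically with $L^2(N)\otimes L^2(R)$. Thus the $u_i$ behave like representatives of free double cosets.

Three results for inclusions of uniform infinite index come closest. Popa [P3] showed that each separable subalgebra of the ultrapower $M^\omega$ has a unitary conjugate orthogonal to $N^\omega$. For separable $M$, he later found an irreducible hyperfinite $R\subset M$ for which the $N$–$R$ bimodule $L^2(M)$ embeds in a multiple of $L^2(N)\otimes L^2(R)$ [P4]. Neither statement gives orthogonality inside $M$. Bisch and Cáceres [B-C] proved the Carpenter property for subfactors of uniform infinite index, so that each scalar in $[0,1]$ is the expectation of a projection. They observe that their theorem does not supply commuting families of such projections whose products also have scalar expectation. This leaves the following question open.

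*If $N\subset M$ has uniform infinite index, does $M$ itself contain a diffuse subalgebra orthogonal to $N$?*

Theorem A gives a positive answer, with no separability assumption and without requiring $N$ to be a factor. The position of the orthogonal algebra cannot be prescribed up to unitary conjugacy as it can in $M^\omega$; see the beginning of Section 3.

## 2. Methods and preliminary results

We use Popa's technique of cutting by fine partitions [P1] and, as in [P3], work in an ultrapower. The new ingredients are a finite sequence of rotations that cancels a small expectation exactly (Proposition F), and a stability theorem that returns us from the ultrapower to $M$ (Theorem G).

In this section $N$ has uniform infinite index. A *partition* is a finite family of nonzero projections with sum $1$, and a *symmetry* is a self-adjoint unitary. Let $\mathcal H=L^2(\langle M,e\rangle,\operatorname{Tr})$, with norm $\|\cdot\|_{\operatorname{Tr}}$. We record four standard facts.

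(i) Since $eye=E(y)e$ and $\operatorname{Tr}(xey)=\tau(xy)$, we have

$$\|E(xaz)\|_2^2=\operatorname{Tr}\big((x^*ex)\,a\,(zez^*)\,a^*\big)\qquad(x,a,z\in M).$$

(ii) $\mathcal H$ has no nonzero $M$-central vector $\xi$. Otherwise a spectral projection of $|\xi|$ would be a nonzero projection of finite trace commuting with $M$.

(iii) If an $M$-bimodule $\mathcal K$ has no nonzero central vector, neither has the $pMp$-bimodule $p\mathcal Kp$, for any nonzero projection $p\in M$. To see this, take finitely many partial isometries $v_j$ with $v_1=p$, $v_j^*v_j\le p$ and $\sum v_jv_j^*=1$. If $\zeta\in p\mathcal Kp$ is central, then $\sum v_j\zeta v_j^*$ is $M$-central and its compression by $p$ is $\zeta$.

(iv) For a free ultrafilter $\omega$ on $\mathbb N$, the ultrapower $\mathbf M=M^\omega$ is a $\mathrm{II}_1$ factor. The expectation onto $\mathbf N=N^\omega$ acts coordinatewise, and we denote it by $E$ again. Unitaries and finite systems of matrix units lift to sequences of the same kind. Projections lift to projections of the same trace, and self-adjoint contractions lift to self-adjoint contractions with finite spectrum.

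The first lemma is a bimodule form of an argument in [P1].

**Lemma B.** *Let $\mathcal K$ be a bimodule over a $\mathrm{II}_1$ factor, with no nonzero central vector. For $\xi\in\mathcal K$ and $\delta>0$, there is a partition $(p_i)$ in the factor with $\|\sum p_i\xi p_i\|<\delta$.*

*Proof.* Assume $\xi\neq0$. The vector of least norm in the closed convex hull of $\{u\xi u^*:u\text{ unitary}\}$ is central, hence zero. So $\|u\xi u^*-\xi\|>\|\xi\|$ for some unitary $u$, which we may take with finite spectrum. Let $\xi'=\sum p\xi p$, summed over the minimal spectral projections of $u$. Since $u\xi'u^*=\xi'$, we get $2\|\xi-\xi'\|>\|\xi\|$, and therefore $\|\xi'\|^2\le\frac34\|\xi\|^2$. By (iii), the argument can be repeated for each $p\xi p$ in its own corner. Iterate. ∎

We call a von Neumann subalgebra of $\mathbf M$ *separable* if it is separable for $\|\cdot\|_2$.

**Definition C.** Let $S\subset\mathbf M$ be a separable von Neumann subalgebra. For $a,b\in\mathbf M$, write $a\equiv b$ *over $S$* if $E(x(a-b)z)=0$ for all $x,z\in S$.

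This relation respects linear combinations, adjoints, and multiplication on either side by elements of $S$. It implies $E(a)=E(b)$ and $\tau(ax)=\tau(bx)$ for $x\in S$. It becomes stronger as $S$ grows.

**Proposition D.** *Let $S\subset\mathbf M$ be separable. The following hold over $S$.*

(a) *For each self-adjoint contraction $m\in\mathbf M$, there is a symmetry $\sigma\equiv m$.*

(b) *Let $f\in S$ be a projection and $D=\mathbb Cf+\mathbb C(1-f)$. There is a symmetry $h$ commuting with $f$ such that $h\equiv0$ and $hyh\equiv E_D(y)$ for all $y\in S$.*

(c) *For each nonzero projection $f\in S$, there is a symmetry $w$ of $f\mathbf Mf$ such that $w\equiv0$ and $wyw\equiv\tau(f)^{-1}\tau(fy)f$ for all $y\in S$.*

(d) *If $x\in\mathbf M$ is a contraction and $\|x-u\|\le\rho$ for a unitary $u$, there is a unitary $v\equiv x$ with $\|v-u\|\le\rho+\sqrt{2\rho}$.*

*Proof.* We begin in $M$. Let $D\subset M$ be a finite-dimensional abelian subalgebra, $\mu\in D$ a self-adjoint contraction, $F\subset M$ a finite set of contractions, and $\varepsilon>0$. We claim that there is a symmetry $s\in D'\cap M$ with

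$$\|E(x(s-\mu)z)\|_2<\varepsilon\qquad(x,z\in F),\tag{1}$$

which, if $\mu=0$, also satisfies

$$\|E(x(sys-E_D(y))z)\|_2<\varepsilon\qquad(x,y,z\in F).\tag{2}$$

For each minimal projection $f$ of $D$, apply Lemma B to a finite direct sum of copies of the $fMf$-bimodules $f\mathcal Hf$ and $L^2(fMf)\ominus\mathbb Cf$. Given $\delta>0$, this yields a partition $(p_i)$ refining $D$ such that $\Pi=\sum p_i(\cdot)p_i$ satisfies

$$\|\Pi(zez^*)\|_{\operatorname{Tr}}<\delta,\qquad\|\Pi(y)-E_D(y)\|_2<\delta\qquad(y,z\in F).$$

Write $\mu=\sum\mu_ip_i$. Take independent random signs $\epsilon_i$ with means $\mu_i$, and put $s=\sum\epsilon_ip_i$. Set $\eta=x^*ex$ and $\xi=zez^*$, noting that $\|\eta\|_{\operatorname{Tr}}\le1$. By (i),

$$\mathbb E\,\|E(x(s-\mu)z)\|_2^2\le\sum_i\|E(xp_iz)\|_2^2=\operatorname{Tr}(\eta\,\Pi(\xi))\le\delta .$$

If $\mu=0$, the products $\epsilon_i\epsilon_j$ with $i<j$ are orthonormal, and

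$$sys-\Pi(y)=\sum_{i<j}\epsilon_i\epsilon_j\,(p_iyp_j+p_jyp_i).$$

Consequently

$$\mathbb E\,\|E(x(sys-\Pi(y))z)\|_2^2\le2\sum_{i,j}\|E(xp_iyp_jz)\|_2^2=2\operatorname{Tr}\big(\Pi(\eta)\,y\,\Pi(\xi)\,y^*\big)\le2\delta .$$

Sum these estimates over $x,y,z\in F$. For small $\delta$, some choice of signs proves the claim.

Now choose a $\|\cdot\|_2$-dense sequence in the unit ball of $S$, and lift its terms to sequences of contractions. In coordinate $n$, use the claim with $\varepsilon=1/n$, taking for $F$ the $n$-th coordinates of the first $n$ terms. For (a), let $\mu$ be the $n$-th coordinate of a finite-spectrum lift of $m$, and let $D$ be the algebra it generates. For (b), take $\mu=0$ and generate $D$ from a lift of $f$. The resulting identities extend to all of $S$ by continuity. For (c), take $w=hf$.

For (d), write $x=\nu|x|$ with $\nu$ unitary, and enlarge $S$ to contain $\nu$ and $|x|$. Use the same construction with $\mu=0$ and with $D$ generated from a finite-spectrum lift of $|x|$. It gives a symmetry $h\equiv0$ commuting with $|x|$. Then

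$$v=\nu\big(|x|+i(1-|x|^2)^{1/2}h\big)$$

is unitary, $v\equiv x$, and $\|v-x\|^2=\|1-x^*x\|\le2\rho$. ∎

Whenever we use Proposition D, or a result derived from it, we first enlarge $S$ to contain the finitely many elements and matrix algebras already under discussion.

Let $B\subset\mathbf M$ be a copy of $M_d(\mathbb C)$, where $d$ is a power of $2$. Tensor products of Pauli matrices give an orthonormal basis $(b_\alpha)_{0\le\alpha<d^2}$ of $B$ consisting of symmetries, with $b_0=1$.

**Definition E.** A family $U=(u_0,\dots,u_k)$ of unitaries is a *$B$-system* if all the elements

$$t_{ij\alpha}=E(u_ib_\alpha u_j^*)-\delta_{ij}\tau(b_\alpha)1$$

vanish. For an arbitrary family $U$, its *defect* is $\max\|t_{ij\alpha}\|_2$, and we put

$$P_U(x)=\sum_{i,\alpha}E(xb_\alpha u_i^*)\,u_ib_\alpha\qquad(x\in\mathbf M).$$

For a $B$-system, the elements $u_ib_\alpha$ are orthonormal for the $\mathbf N$-valued inner product $E(xy^*)$. In that case $P_U$ is the orthogonal projection onto the span of the sets $\mathbf Nu_iB$. Moreover, $P_U(x)=0$ exactly when $E(xbu_i^*)=0$ for all $b\in B$ and all $i$. For any two families of the same length,

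$$\|P_U(x)-P_{U'}(x)\|_2\le2d^2\|x\|\sum_i\|u_i-u_i'\|_2 .\tag{3}$$

**Proposition F.** *Given $d$ and $\varepsilon>0$, there is $\gamma>0$ with the following property. Suppose $u\in\mathbf M$ is unitary and $\|E(ub_\alpha u^*)\|\le\gamma$ for all $\alpha\ge1$. Then, for every separable $S$, there are a unitary $u'$ and $\lambda\in[\frac12,1]$ such that*

$$E(u'b_\alpha u'^*)=0\quad(\alpha\ge1),\qquad\|u'-u\|\le\varepsilon,\qquad u'\equiv\lambda u\ \text{ over }S .$$

*Proof.* Put $K=9d$. Choose $\gamma$ with $d\gamma\le\frac12$ and $d^2K\sqrt\gamma\le\min(\varepsilon,\frac12)$. Write

$$C=uBu^*,\qquad c_\alpha=ub_\alpha u^*,\qquad a_\alpha=E(c_\alpha).$$

We shall cancel $a_1$ while multiplying each other $a_\alpha$, $\alpha\geq 2$, by a scalar in $[0,1]$. We may assume $a_1\neq0$. The element $a=a_1/\|a_1\|$ is self-adjoint and has trace zero.

Let $C_0$ be the real Hilbert space of self-adjoint elements of $C$ with trace zero. For $\beta\in C_0$, expansion in the basis $(c_\alpha)$ gives

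$$\|\beta\|\le d\|\beta\|_2,\qquad\|E(\beta)\|_2\le d\gamma\|\beta\|_2 .$$

Hence $E_CE$ has norm at most $\frac12$ on $C_0$. So there is $\beta\in C_0$ with $\|\beta\|_2\le4$ and

$$\beta-E_CE(\beta)=c_1+E_C(a).$$

The self-adjoint element $m=\beta-E(\beta)-a$ satisfies $E(m)=-a$, $E_C(m)=c_1$ and $\|m\|\le K$. Proposition D(a) supplies a symmetry $\sigma\equiv m/K$. Thus

$$\tau(\sigma)=0,\qquad E(\sigma)=-a/K,\qquad\tau(\sigma c_\alpha)=\delta_{1\alpha}/K .$$

Apply Proposition D(b) with $f=(1+\sigma)/2$. We obtain a symmetry $h\equiv0$ such that

$$hc_\alpha h\equiv\tau(\sigma c_\alpha)\sigma=\delta_{1\alpha}\,\sigma/K\qquad(\alpha\ge1).$$

For real $t$, the element $v=(\cos t+ih\sin t)u$ is unitary. The terms of $vb_\alpha v^*$ that are linear in $h$ have expectation zero. Therefore

$$E(vb_\alpha v^*)=(\cos^2t)\,a_\alpha-\delta_{1\alpha}(\sin^2t)\,K^{-2}a\qquad(\alpha\ge1).$$

Choose $t\in[0,\pi/2)$ with $\tan^2t=K^2\|a_1\|$. The expression vanishes for $\alpha=1$ and equals $(\cos^2t)a_\alpha$ otherwise. Also

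$$\|v-u\|\le t\le K\sqrt\gamma,\qquad v\equiv(\cos t)u .$$

Repeat this operation for $\alpha=2,\dots,d^2-1$. The bound $\gamma$ is preserved, and expectations already cancelled remain zero. The total displacement is at most $d^2K\sqrt\gamma$. The product $\lambda$ of the cosines is at least $1-d^2K\sqrt\gamma\ge\frac12$. ∎

Proposition F requires an error that is small in operator norm, and its conclusion holds in $\mathbf M$. The next result removes both restrictions.

**Theorem G.** *Given $d$, $k$ and $\varepsilon>0$, there is $\delta>0$ such that, for every copy $B\subset M$ of $M_d(\mathbb C)$, the following holds. If $u_0,\dots,u_k\in M$ are unitaries with defect less than $\delta$, there is a $B$-system $(u_i')$ in $M$ with $\|u_i'-u_i\|_2<\varepsilon$ for all $i$.*

*Proof.* *First step: errors in operator norm.* We show that there is $\gamma=\gamma(d,k,\varepsilon)>0$ such that any family in $\mathbf M$ with all $\|t_{ij\alpha}\|\le\gamma$ is within $\varepsilon$, in operator norm, of a $B$-system in $\mathbf M$.

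For $k=0$ this is Proposition F. Let $k\ge1$ and $\eta>0$. By induction, if $\gamma\le\eta$ is small enough, there is a $B$-system $U'=(u_0',\dots,u_{k-1}')$ with $\|u_i'-u_i\|\le\eta$. Then $\|P_{U'}(u_k)\|\le\rho$, where $\rho=2kd^2\eta$. The contraction

$$x=\frac{u_k-P_{U'}(u_k)}{1+\rho}$$

satisfies $P_{U'}(x)=0$ and $\|x-u_k\|\le2\rho$. By Proposition D(d), there is a unitary $v\equiv x$ with $\|v-u_k\|\le2\rho+2\sqrt\rho$. In particular,

$$\|E(vb_\alpha v^*)\|\le\eta+4\rho+4\sqrt\rho\qquad(\alpha\ge1).$$

For small $\eta$, Proposition F applies to $v$. It gives a unitary $u_k'\equiv\lambda v$, within $\varepsilon$ of $u_k$, such that $E(u_k'b_\alpha u_k'^*)=0$ for $\alpha\ge1$. Since $P_{U'}(u_k')=\lambda P_{U'}(x)=0$, adjoining $u_k'$ to $U'$ gives a $B$-system.

*Second step: errors in trace norm.* We prove the theorem with the new system allowed to lie in $\mathbf M$. Put $\gamma=\gamma(d,k,\varepsilon/2)$. If $N$ is finite-dimensional, its two norms are equivalent and the first step suffices. Otherwise, fix a nonzero projection $g\in N$ with $\tau(g)<\varepsilon^2/32$.

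Let $f\in N$ be the join of $g$ and the spectral projections of the elements $|t_{ij\alpha}|$ for the interval $(\gamma,\infty)$. Put $q=1-f$. Then $\|qt_{ij\alpha}q\|\le\gamma$ and

$$\tau(g)\le\tau(f)\le\tau(g)+(k+1)^2d^2\delta^2/\gamma^2 .$$

Choose $\delta\le\gamma\,\tau(g)^{1/2}$ so small that the right side is less than $\varepsilon^2/16$.

Use Proposition D(c) successively to choose symmetries $w_0,\dots,w_k$ of $f\mathbf Mf$, each over an algebra containing the previous ones. The unitaries $v_i=(q+w_i)u_i$ satisfy $\|v_i-u_i\|_2\le2\tau(f)^{1/2}<\varepsilon/2$. For $y=u_ib_\alpha u_j^*$, we have

$$E\big((q+w_i)\,y\,(q+w_j)\big)=qE(y)q+\delta_{ij}\frac{\tau(fy)}{\tau(f)}f .$$

Here, for $i\ne j$, the term $E(w_iyw_j)$ vanishes by the choice of the later of $w_i,w_j$. Since $f\in N$, the errors of the family $(v_i)$ are

$$qt_{ij\alpha}q+\delta_{ij}\frac{\tau(ft_{ij\alpha})}{\tau(f)}f .$$

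The scalar in the second term has modulus at most $\delta/\tau(f)^{1/2}\le\gamma$. The two terms have orthogonal supports, so the errors have operator norm at most $\gamma$. Now apply the first step.

*Third step: return to $M$.* Let $\delta(\varepsilon)$ be the constant from the second step. Lifting a $B$-system from $\mathbf M$ shows that a family in $M$ with defect less than $\delta(\varepsilon)$ is at distance less than $\varepsilon$ from families in $M$ with arbitrarily small defect.

Start with defect less than $\delta(\varepsilon/2)$. At the $n$-th stage, move each unitary by less than $2^{-n}\varepsilon$ in $\|\cdot\|_2$, making the defect less than both $1/n$ and $\delta(2^{-n-1}\varepsilon)$. The unitary group of $M$ is complete for $\|\cdot\|_2$, so these families converge. Their limit has defect zero. ∎

## 3. The proof

We first dispose of the easy implications in Theorem A. Clearly 3 implies 2. Suppose that a diffuse algebra $A$ is orthogonal to $N$. For a partition $p_1,\dots,p_n$ in $A$ with equal traces, (i) gives

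$$\Big\|\sum p_iep_i\Big\|_{\operatorname{Tr}}^2=\sum\|E(p_i)\|_2^2=\frac1n .$$

The vectors $e$ and $\sum p_iep_i$ have the same inner product with any $A$-central vector. Hence $e$ is orthogonal to every $A$-central vector of $\mathcal H$. If $g\in M'\cap\langle M,e\rangle$ is a projection of finite trace, it follows that $ge=0$. Thus $g$ annihilates the $M$-cyclic vector $1\in L^2(M)$, and $g=0$. So 2 implies 1.

This argument also explains the restriction mentioned in the introduction. Let $M=N\bar\otimes Q$, where $N$ and $Q$ are $\mathrm{II}_1$ factors, and suppose $uNu^*$ is orthogonal to $N$ for some unitary $u$. For $q\in Q$, the vector $uq^*equ^*$ is $uNu^*$-central. So $\|E(uq^*)\|_2^2=0$ for all $q\in Q$, which is impossible.

From now on, $N$ has uniform infinite index. We describe two operations on a $B$-system $U=(u_0,\dots,u_k)$, where both $B\cong M_d(\mathbb C)$ and $U$ lie in $M$.

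**Step 1: enlarging the matrix algebra.** *Given a finite set $F\subset M$ and $\varepsilon>0$, there are a copy $\tilde B$ of $M_{2d}(\mathbb C)$ with $B\subset\tilde B\subset M$ and a $\tilde B$-system $(u_i')$ in $M$ such that $\|u_i'-u_i\|_2<\varepsilon$ and*

$$\|E_{\tilde B'\cap M}(x)-\tau(x)\|_2^2\le\tfrac12\|E_{B'\cap M}(x)-\tau(x)\|_2^2+\varepsilon\qquad(x\in F).\tag{4}$$

Let $(e_{ij})$ be matrix units for $B$ and put $f=e_{11}$. The formula $\theta(a)=\sum_ie_{i1}ae_{1i}$ defines an isomorphism of $f\mathbf Mf$ onto $B'\cap\mathbf M$. Let $S$ be generated by $B$, $U$ and $F$, and choose $w\in f\mathbf Mf$ by Proposition D(c).

Since $\tau(w)=0$, the projections $p=(f+w)/2$ and $f-p$ are equivalent. Take a partial isometry $z$ with $zz^*=p$ and $z^*z=f-p$. Choose a symmetry $w'\equiv0$ of $p\mathbf Mp$ over an algebra containing $S$ and $z$, and put $v=w'z$. Then

$$C=\theta\big(\operatorname{span}\{f,w,v,v^*\}\big)$$

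is a copy of $M_2(\mathbb C)$ commuting with $B$. Every $c\in C$ of trace zero satisfies $c\equiv0$ over $S$. Hence $E(u_ibcu_j^*)=0$ for such $c$ and all $b\in B$, so $U$ is a $(B\vee C)$-system.

For $x\in F$, put $y=E_{B'\cap M}(x)-\tau(x)$. Then $y\in S$ and $\tau(fy)=0$, so $wyw\equiv0$. With $h=\theta(w)$, we obtain $\tau(hyhy^*)=0$. Therefore

$$\|\tfrac12(y+hyh)\|_2^2=\tfrac12\|y\|_2^2 .$$

Lift the matrix units of $C\subset(B'\cap M)^\omega$. This gives copies $C_n\subset B'\cap M$ of $M_2(\mathbb C)$ and symmetries $h_n\in C_n$ representing $h$. The elements $y$ and $\frac12(y+h_nyh_n)$ have the same expectation onto $(B\vee C_n)'\cap M$. So (4) holds with $\tilde B=B\vee C_n$ for all $n$ in a set belonging to $\omega$. The defect of $U$ with respect to $B\vee C_n$ tends to zero along $\omega$. Theorem G completes the step, since its constant does not depend on the position of the matrix algebra.

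**Step 2: lengthening the system.** *Given $x\in M$ and $\varepsilon>0$, there is a strictly longer $B$-system $V$ in $M$ with $\|x-P_V(x)\|_2<\varepsilon$, whose first $k+1$ entries are within $\varepsilon$ of those of $U$ in $\|\cdot\|_2$.*

We add unitaries one at a time. This exhaustion may be compared with the solution of Kadison's problem on orthonormal bases of unitaries in [H-T-Z], which concerns $N=B=\mathbb C$.

We claim that there is $c>0$, depending only on $d$, with the following property. If $W$ is a $B$-system in $\mathbf M$ and $y\in\mathbf M$ is a contraction with $P_W(y)=0$, then $W$ extends to a $B$-system $(W,v)$ with $v\equiv sy$ for some $s\in[c,1]$.

Let $\gamma$ be given by Proposition F for the tolerance $1$. Fix $t\in(0,1)$ with $2t+2\sqrt t\le\gamma/2$. Proposition D(c), with $f=1$, gives a symmetry $w\equiv0$ such that $E(wb_\alpha w)=0$ for $\alpha\ge1$. The contraction $(1-t)w+ty$ is within $2t$ of $w$. By Proposition D(d), there is a unitary $v'\equiv ty$ with $\|v'-w\|\le\gamma/2$. Proposition F now gives a unitary $v\equiv\lambda ty$ with $E(vb_\alpha v^*)=0$ for $\alpha\ge1$. As $P_W(v)=\lambda tP_W(y)=0$, the claim holds with $c=t/2$.

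Rescaling $x$ and $\varepsilon$, assume $\|x-P_U(x)\|\le1$. Define

$$K_0=1,\qquad K_{n+1}=K_n+d^2/K_n ,$$

so that $K_n^2\le1+3d^4n$. Starting with $W_0=U$, we construct $B$-systems $W_n$ in $\mathbf M$ whose remainders $y_n=x-P_{W_n}(x)$ satisfy

$$\|y_n\|\le K_n,\qquad E(y_ny_n^*)\le1 .\tag{5}$$

Apply the claim to $y_n/K_n$. We get $W_{n+1}=(W_n,v_n)$ with $v_n\equiv s_ny_n$ and $c/K_n\le s_n\le1/K_n$. Then

$$y_{n+1}=y_n-\sum_\alpha a_\alpha v_nb_\alpha,\qquad\text{where}\quad a_\alpha=E(y_nb_\alpha v_n^*)=s_nE(y_nb_\alpha y_n^*).$$

Because $-1\le b_\alpha\le1$, we have $\|a_\alpha\|\le s_n$, and so $\|y_{n+1}\|\le K_{n+1}$. Orthonormality gives

$$E(y_{n+1}y_{n+1}^*)=E(y_ny_n^*)-\sum_\alpha a_\alpha a_\alpha^* .$$

Thus (5) persists. Taking traces, and using $\|a_0\|_2\ge\tau(a_0)=s_n\|y_n\|_2^2$, we find

$$\|y_{n+1}\|_2^2\le\|y_n\|_2^2-\frac{c^2}{1+3d^4n}\,\|y_n\|_2^4 .$$

The harmonic series diverges, so $\|y_n\|_2\to0$. Fix $n\ge1$ with $\|y_n\|_2<\varepsilon/2$, and lift $W_n$, keeping the entries of $U$ constant. The defects of the lifted families tend to zero along $\omega$. Theorem G and (3) now give $V$.

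**Step 3: passing to the limit.** Suppose first that $M$ has separable predual. Let $(x_n)_{n\ge1}$ list a countable $\|\cdot\|_2$-dense subset of $M$, with each element occurring infinitely often.

Start from $B_0=\mathbb C1$ and $U_0=(1)$. At stage $n$, apply Step 1 with $F=\{x_1,\dots,x_n\}$, and then Step 2 with $x=x_n$. Use a tolerance $\varepsilon_n\le2^{-n}$ in both. We obtain increasing matrix algebras $B_n\cong M_{2^n}(\mathbb C)$ and $B_n$-systems $U_n$ of strictly increasing length.

By (3), the tolerances can be chosen successively so that all changes made to the entries of $U_l$ after stage $l$ move $P_{U_l}(x_l)$ by at most $2^{-l}$. Here $P_{U_l}$ is always formed with respect to $B_l$.

For each $i$, the $i$-th entries of the $U_n$ converge in $\|\cdot\|_2$ to a unitary $v_i\in M$. Let $R_0=(\bigcup B_n)''$, a hyperfinite $\mathrm{II}_1$ factor. We have

$$E(v_ibv_j^*)=\delta_{ij}\tau(b)1$$

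for $b\in\bigcup B_n$, and hence for all $b\in R_0$. Each $x_l$ lies within $2^{1-l}$ of the span of the sets $Nv_iR_0$, so this span is dense in $L^2(M)$. By (4), $E_{B_n'\cap M}(x_l)\to\tau(x_l)$ as $n\to\infty$, for every $l$. Hence $R_0'\cap M=\mathbb C1$. The factor $R=v_0R_0v_0^*$ and the unitaries $u_i=v_iv_0^*$ have all the properties stated in Theorem A.

For arbitrary $M$, use only Step 1, with $F=\varnothing$ and $\varepsilon_n=2^{-n}$. The systems then consist of one unitary, and their limit $v_0$ makes $v_0R_0v_0^*$ orthogonal to $N$. Theorem A is proved. ∎

We finish with the answer to the question in the introduction, in terms of projections and abelian subalgebras.

**Corollary H.** *Let $N$ have uniform infinite index in a $\mathrm{II}_1$ factor $M$. There is an increasing family of projections $(p_t)_{0\le t\le1}$ in $M$ with $E(p_t)=t1$, and there is a unitary $u\in M$ with $E(u^n)=0$ for all integers $n\neq0$. If $M$ has separable predual, some maximal abelian subalgebra of $M$ is orthogonal to $N$.*

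*Proof.* In the factor $R$ of Theorem A, take an increasing family of projections with $\tau(p_t)=t$, and a Haar unitary. For the last assertion, use Popa's theorem [P1] that an irreducible subfactor of a $\mathrm{II}_1$ factor $M$ with separable predual contains a maximal abelian subalgebra of $M$. ∎
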